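\documentclass[a4paper, 12pt, oneside, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{TM}{Theorem}[section]
\newtheorem{PROP}[TM]{Proposition}
\newtheorem{LM}[TM]{Lemma}
\numberwithin{equation}{section}

\title[Estimates for subordinate random walks]{A short proof of the transition probability estimates for subordinate random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S^\phi_n$ be the random walk on $\bbZ^d$ obtained from the simple random walk by discrete subordination with a Bernstein function $\phi$. Cygan and \v{S}ebek found global two-sided estimates for its transition probabilities when $\phi$ is complete and satisfies a scaling condition at zero. We derive these estimates in a few steps from the generating function of the random time and the classical local limit theorem. Completeness of $\phi$ is not needed.
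\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the global estimates for subordinate random walks due to Cygan and \v{S}ebek \cite{CS}. Such a walk is the simple random walk $S_n$ on $\bbZ^d$ observed at the times $\tau_1<\tau_2<\cdots$ of an independent renewal process. The construction comes from Bendikov and Saloff-Coste \cite{BSC}. The law of $\tau_n$ is encoded by a Bernstein function $\phi$ with $\phi(0)=0$ and $\phi(1)=1$, in such a way that the transition operators $P$ of $S_n$ and $P^\phi$ of $S^\phi_n=S_{\tau_n}$ are linked by $I-P^\phi=\phi(I-P)$.

Our only further hypothesis is the \textit{scaling condition}
\begin{equation}\label{eq:scaling}
 c_*\Big(\frac Rr\Big)^{\alpha_*}\le \frac{\phi(R)}{\phi(r)}\le c^*\Big(\frac Rr\Big)^{\alpha^*},\qquad 0<r\le R\le 1,
\end{equation}
where $c_*,c^*>0$ and $0<\alpha_*\le\alpha^*<1$. We prove that the probabilities $p^\phi(n,x,y)=\bbP^x(S^\phi_n=y)$ satisfy
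\begin{equation}\label{eq:main}
 p^\phi(n,x,y)\asymp \min\Big\{\big(\phi^{-1}(n^{-1})\big)^{d/2},\ \frac{n\,\phi(|x-y|^{-2})}{|x-y|^d}\Big\}
\end{equation}
for all $n\in\bbN$ and $x,y\in\bbZ^d$, the second term being $+\infty$ if $x=y$; see Theorems \ref{tm:lower} and \ref{tm:upper}. This is the main theorem of \cite{CS}, where $\phi$ is in addition assumed to be complete and to have no drift.

Bounds of this shape were obtained by Bass and Levin \cite{BL} for chains with stable-like jumps, and by Murugan and Saloff-Coste \cite{MSC} for regularly varying jump kernels. The proof in \cite{CS} starts from the case $n=1$, due to Mimica and \v{S}ebek \cite{MS}. It then establishes a parabolic Harnack inequality by the method of \cite{BL}, and upper bounds for a continuous time walk by the method of \cite{CKW}. None of these results is used here.

The closest work to ours is that of Grzywny and Trojan \cite{GT}, who estimate subordinate kernels on metric measure spaces directly from the Laplace exponent, also without completeness. Our off-diagonal upper bound is their argument, see \cite[Lemma 2.1 and Proposition 3.1]{GT}. The moment bound behind the on-diagonal estimate is known as well. It is proved in \cite[Corollary 3.3]{GT} by Fourier analysis of an auxiliary Gaussian walk. We follow instead the idea of Deng \cite[Theorem 2.2]{Deng} and express a negative power through exponentials.

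The main simplification concerns the lower bound. The general result \cite[Theorem 3.10]{GT} combines a Tauberian lemma from \cite{BGR} with an argument on annuli, and it requires a radially non-increasing minorant of the original kernel. It does not apply as it stands to the simple random walk, for which periodicity forces any such minorant to vanish off the origin. The applications in \cite{GT} that extend \cite{CS} pass through a stability theorem, whose proof again uses a parabolic Harnack inequality. We work with the random time alone, and show that $\tau_n$ has a good chance of being of order $r^2$ and of prescribed parity. The parity is read off from the generating function near $-1$, and the order of magnitude from the one-line inequality \eqref{eq:three}. That inequality is a pointwise form of the splitting familiar from Tauberian theorems for $O$-regularly varying functions, cf.\ \cite[Sec.~2.10]{BGT} and \cite[Lemma 13]{BGR}.

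The note is arranged as follows. Section \ref{sec:prelim} contains the generating function of $\tau_n$ and the classical bounds for the simple random walk. Sections \ref{sec:diag}, \ref{sec:lower} and \ref{sec:upper} give the on-diagonal, lower and upper bounds. In the Appendix we recall how the bounds for the simple random walk follow from the local limit theorem and Hoeffding's inequality. These two facts and the integral representation of Bernstein functions are the only results we quote.

\subsection*{Notation}
The letters $C,c,c_1,c_2,\ldots$ stand for positive constants which depend only on $d$ and on the constants in \eqref{eq:scaling}, and which may differ between statements. The relation $f\asymp g$ means $cg\le f\le Cg$. We write $|x|$ for the Euclidean norm, $\|x\|_1$ for the $\ell^1$-norm, and $\wedge$, $\vee$ for minimum and maximum. All congruences are modulo $2$, and $\bbE[X;A]=\bbE[X\one_A]$.

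\section{Preliminaries}\label{sec:prelim}

A Bernstein function with $\phi(0)=0$ has the form
\[
 \phi(\lambda)=\ell\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\mu(dt),\qquad \lambda\ge0,
\]
where $\ell\ge0$ and $\int(1\wedge t)\,\mu(dt)<\infty$, see \cite[Theorem 3.2]{SSV}. From now on $\phi(1)=1$ and \eqref{eq:scaling} holds. The function $\phi$ is continuous, strictly increasing and concave. By concavity, for $\lambda\in[0,1]$ and $L\ge1$,
\begin{equation}\label{eq:concave}
 \lambda\le\phi(\lambda)\le 1,\qquad \phi(L\lambda)\le L\phi(\lambda),\qquad 0\le \phi(2)-\phi(2-\lambda)\le\lambda .
\end{equation}
In particular $|1-\phi|\le1$ on $[0,2]$. Put
\[
 a_m=\ell\,\one_{\{m=1\}}+\frac1{m!}\int_{(0,\infty)}t^me^{-t}\,\mu(dt),\qquad m\ge1 .
\]
Summing under the integral sign, first for $z=1$ and then for all $z\in[-1,1]$, gives
\[
 \sum_{m\ge1}a_mz^m=\ell z+\int_{(0,\infty)}(e^{tz}-1)e^{-t}\,\mu(dt)=1-\phi(1-z).
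\]
Thus $(a_m)$ is a probability distribution on $\bbN$. Let $\tau_n$ be a sum of $n$ independent variables with this distribution. Then
\begin{equation}\label{eq:gf}
 \bbE\big[(1-\lambda)^{\tau_n}\big]=(1-\phi(\lambda))^n,\qquad 0\le\lambda\le2 .
\end{equation}

The subordinate walk is $S^\phi_n=S_{\tau_n}$, where the simple random walk $S$ is independent of $\tau$. By translation invariance it is enough to study $p^\phi(n,x)=p^\phi(n,0,x)$. With $p(m,x)=\bbP^0(S_m=x)$ we have
\begin{equation}\label{eq:sub}
 p^\phi(n,x)=\bbE\big[p(\tau_n,x)\big].
\end{equation}
Finally, let
\[
 r_n=\big(\phi^{-1}(n^{-1})\big)^{-1/2}\ge1,\qquad j(r)=r^{-d}\phi(r^{-2}),\qquad j(0)=\infty .
\]
Since $n\phi(r_n^{-2})=1$ and $j$ is decreasing, the right-hand side of \eqref{eq:main} for the pair $(0,x)$ equals
\begin{equation}\label{eq:rhs}
 r_n^{-d}\wedge n\,j(|x|)=n\,j(|x|\vee r_n).
\end{equation}

\subsection{Auxiliary results}
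The first lemma is classical. Its proof is recalled in the Appendix.

\begin{LM}\label{lm:srw}
For $m\in\bbN$ and $x\in\bbZ^d$,
\begin{align}
 p(m,x)&\le Cm^{-d/2}e^{-c|x|^2/m},\label{eq:srw_up}\\
 p(m,x)&\ge c\,m^{-d/2}\qquad\text{if } m\ge|x|^2 \text{ and } m\equiv\|x\|_1 .\label{eq:srw_low}
\end{align}
\end{LM}

To exploit \eqref{eq:gf} we use the inequalities
\begin{equation}\label{eq:elem}
 \tfrac12(1\wedge\lambda m)\le1-(1-\lambda)^m\le1\wedge\lambda m,\qquad \lambda\in[0,1],\ m\in\bbN .
\end{equation}
The right one is Bernoulli's inequality. The left one holds because $(1-\lambda)^m\le e^{-\lambda m}$ and $1-e^{-t}\ge(1-e^{-1})(1\wedge t)$ for $t\ge0$.

\begin{LM}\label{lm:trunc}
For $n\in\bbN$ and $\lambda\in(0,1]$ we have $\bbE[1\wedge\lambda\tau_n]\le2n\phi(\lambda)$.
\end{LM}

\begin{proof}
By \eqref{eq:elem}, \eqref{eq:gf} and \eqref{eq:elem} again,
\[
 \bbE[1\wedge\lambda\tau_n]\le2\,\bbE\big[1-(1-\lambda)^{\tau_n}\big]=2\big(1-(1-\phi(\lambda))^n\big)\le2n\phi(\lambda).\qedhere
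\]
\end{proof}

\section{On-diagonal bound}\label{sec:diag}

Here we bound the supremum of the kernel. The matching lower bound is contained in Theorem \ref{tm:lower}.

\begin{TM}\label{tm:diag}
For all $n\in\bbN$ and $x\in\bbZ^d$ we have $p^\phi(n,x)\le Cr_n^{-d}$.
\end{TM}

\begin{proof}
Since $(1-\lambda)^m\ge1/2$ for $0\le \lambda\le1/(2m)$,
\[
 \int_0^1(1-\lambda)^m\lambda^{d/2-1}\,d\lambda\ge\frac1d\,(2m)^{-d/2},\qquad m\in\bbN .
\]
Take $m=\tau_n$ and use \eqref{eq:sub}, \eqref{eq:srw_up} and \eqref{eq:gf}. This gives
\[
 p^\phi(n,x)\le c_1\bbE\big[\tau_n^{-d/2}\big]\le c_2\int_0^1e^{-n\phi(\lambda)}\lambda^{d/2-1}\,d\lambda
 =c_2r_n^{-d}\int_0^{r_n^2}e^{-n\phi(sr_n^{-2})}s^{d/2-1}\,ds .
\]
For $1\le s\le r_n^2$, condition \eqref{eq:scaling} yields $n\phi(sr_n^{-2})=\phi(sr_n^{-2})/\phi(r_n^{-2})\ge c_*s^{\alpha_*}$. Hence the last integral is at most $2/d+\int_1^\infty e^{-c_*s^{\alpha_*}}s^{d/2-1}\,ds<\infty$.
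\end{proof}

\section{Lower bound}\label{sec:lower}

The following theorem is proved by a single argument for all $n$ and $x$.

\begin{TM}\label{tm:lower}
For all $n\in\bbN$ and $x\in\bbZ^d$ we have $p^\phi(n,x)\ge c\big(r_n^{-d}\wedge n\,j(|x|)\big)$.
\end{TM}

We first show that Lemma \ref{lm:trunc} can be reversed on each parity class, up to a small error.

\begin{LM}\label{lm:parity}
Let $n\in\bbN$, $k\in\bbZ$ and $\lambda\in(0,1]$. If $n\phi(\lambda)\le1$, then
\[
 \bbE[1\wedge\lambda\tau_n;\ \tau_n\equiv k]\ge\tfrac14\,n\phi(\lambda)-\tfrac12\,n\lambda .
\]
\end{LM}

\begin{proof}
The indicator of $\{\tau_n\equiv k\}$ equals $\frac12\big(1+(-1)^k(-1)^{\tau_n}\big)$. By \eqref{eq:elem}, and by \eqref{eq:gf} at the points $\lambda$, $2$ and $2-\lambda$,
\begin{align*}
 2\,\bbE[1\wedge\lambda\tau_n;\ \tau_n\equiv k]
 &\ge\bbE\big[1-(1-\lambda)^{\tau_n}\big]+(-1)^k\,\bbE\big[(-1)^{\tau_n}-(\lambda-1)^{\tau_n}\big]\\
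 &=\big[1-(1-\phi(\lambda))^n\big]+(-1)^k\big[(1-\phi(2))^n-(1-\phi(2-\lambda))^n\big].
\end{align*}
In the last line, the first bracket is at least $\frac12n\phi(\lambda)$ by \eqref{eq:elem}. The second has modulus at most $n\lambda$, by \eqref{eq:concave} and the inequality $|a^n-b^n|\le n|a-b|$ for $a,b\in[-1,1]$.
\end{proof}

Next we locate the values of $\tau_n$ that produce this expectation.

\begin{PROP}\label{prop:window}
There is a constant $L\ge1$ such that for all $n\in\bbN$, $k\in\bbZ$ and $r\ge r_n$,
\[
 \bbP\big(r^2\le\tau_n\le L^2r^2,\ \tau_n\equiv k\big)\ge\frac{n\,\phi(r^{-2})}{8L}.
\]
\end{PROP}

\begin{proof}
For any $L\ge1$ and $t>0$,
\begin{equation}\label{eq:three}
 1\wedge t\le\one_{[1/L,\,L]}(t)+\Big(1\wedge\frac tL\Big)+\frac1L\,(1\wedge Lt).
\end{equation}
Indeed, the second term on the right equals $1$ if $t>L$, and the third equals $t$ if $t<1/L$.

Let $\lambda=1/(Lr^2)$. Then $L\lambda\le1$ and $n\phi(\lambda)\le n\phi(r_n^{-2})=1$. Put $t=\lambda\tau_n$ in \eqref{eq:three} and integrate over $\{\tau_n\equiv k\}$. We bound the left-hand side by Lemma \ref{lm:parity} and the last two terms by Lemma \ref{lm:trunc}, and obtain
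\[
 \bbP\big(r^2\le\tau_n\le L^2r^2,\ \tau_n\equiv k\big)\ge n\Big(\frac{\phi(\lambda)}4-\frac\lambda2-2\phi(\lambda/L)-\frac{2\phi(L\lambda)}L\Big).
\]
By \eqref{eq:scaling} and \eqref{eq:concave},
\[
 \phi(\lambda/L)\le c_*^{-1}L^{-\alpha_*}\phi(\lambda),\qquad \lambda\le\frac{\phi(L\lambda)}L\le c^*L^{\alpha^*-1}\phi(\lambda).
\]
As $\alpha_*>0$ and $\alpha^*<1$, we can fix $L$ with $2c_*^{-1}L^{-\alpha_*}+\frac52c^*L^{\alpha^*-1}\le\frac18$. The probability is then at least $n\phi(\lambda)/8$, and $\phi(\lambda)\ge\phi(r^{-2})/L$ by \eqref{eq:concave}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:lower}]
Apply Proposition \ref{prop:window} with $r=|x|\vee r_n$ and $k=\|x\|_1$. On the event considered there, \eqref{eq:srw_low} gives $p(\tau_n,x)\ge c_1\tau_n^{-d/2}\ge c_1(Lr)^{-d}$. Hence, by \eqref{eq:sub},
\[
 p^\phi(n,x)\ge c_1(Lr)^{-d}\,\frac{n\,\phi(r^{-2})}{8L}=c_2\,n\,j(|x|\vee r_n).
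\]
By \eqref{eq:rhs}, this is the assertion.
\end{proof}

\section{Upper bound}\label{sec:upper}

It remains to add the off-diagonal estimate to Theorem \ref{tm:diag}.

\begin{TM}\label{tm:upper}
For all $n\in\bbN$ and $x\in\bbZ^d$ we have $p^\phi(n,x)\le C\big(r_n^{-d}\wedge n\,j(|x|)\big)$.
\end{TM}

\begin{proof}
Let $x\ne0$. We have $t^{d/2}e^{-ct}\le c_1(1\wedge t^{-1})$ for all $t>0$. Taking $t=|x|^2/m$, we see from \eqref{eq:srw_up} that $p(m,x)\le c_2|x|^{-d}(1\wedge|x|^{-2}m)$. By \eqref{eq:sub} and Lemma \ref{lm:trunc},
\[
 p^\phi(n,x)\le c_2|x|^{-d}\,\bbE\big[1\wedge|x|^{-2}\tau_n\big]\le2c_2\,n\,j(|x|).
\]
The bound by $Cr_n^{-d}$, for every $x$, is Theorem \ref{tm:diag}.
\end{proof}

Theorems \ref{tm:lower} and \ref{tm:upper} together prove \eqref{eq:main}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lm:srw}]
Clearly $p(m,x)=0$ unless $m\equiv\|x\|_1$. For $m\equiv\|x\|_1$, the local limit theorem \cite[Theorem 1.2.1]{La} states that
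\begin{equation}\label{eq:llt}
 \Big|p(m,x)-2\Big(\frac d{2\pi m}\Big)^{d/2}e^{-d|x|^2/(2m)}\Big|\le c_1m^{-d/2-1}.
\end{equation}
This gives \eqref{eq:srw_low} for $m\ge m_0$, where $m_0$ depends only on $d$. If $m<m_0$, then the conditions $m\ge|x|^2\ge\|x\|_1$ and $m\equiv\|x\|_1$ provide a path of length $m$ from $0$ to $x$. So $p(m,x)\ge(2d)^{-m_0}$, and \eqref{eq:srw_low} follows.

The bound \eqref{eq:srw_up} is obvious for $m=1$. For $m\ge2$ put $k=\lfloor m/2\rfloor$ and $l=m-k$, so that $k,l\ge m/3$. If $S_m=x$, then one of the independent vectors $S_k$ and $S_m-S_k$ has norm at least $|x|/2$. Conditioning on that vector and bounding the law of the other by \eqref{eq:llt}, we get
\[
 p(m,x)\le c_2m^{-d/2}\big(\bbP(|S_k|\ge|x|/2)+\bbP(|S_l|\ge|x|/2)\big).
\]
By Hoeffding's inequality \cite{Ho}, a sum $Z$ of at most $m$ independent centred variables with values in $[-1,1]$ satisfies $\bbP(|Z|\ge t)\le2e^{-t^2/(2m)}$ for $t\ge0$. Apply it to each coordinate with $t=|x|/(2\sqrt d)$. Both probabilities above are then at most $2d\,e^{-|x|^2/(8dm)}$, which proves \eqref{eq:srw_up}.
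\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} R.~F. Bass and D.~A. Levin, \emph{Transition probabilities for symmetric jump processes}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2933--2953.

\bibitem{BSC} A. Bendikov and L. Saloff-Coste, \emph{Random walks on groups and discrete subordination}, Math. Nachr. \textbf{285} (2012), 580--605.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, \emph{Density and tails of unimodal convolution semigroups}, J. Funct. Anal. \textbf{266} (2014), 3543--3571.

\bibitem{CKW} Z.-Q. Chen, T. Kumagai and J. Wang, \emph{Stability of heat kernel estimates for symmetric non-local Dirichlet forms}, Mem. Amer. Math. Soc. \textbf{271} (2021).

\bibitem{CS} W. Cygan and S. \v{S}ebek, \emph{Transition probability estimates for subordinate random walks}, Math. Nachr. \textbf{294} (2021); arXiv:1812.03471.

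\bibitem{Deng} C.-S. Deng, \emph{Subgeometric rates of convergence for discrete-time Markov chains under discrete-time subordination}, J. Theoret. Probab. \textbf{33} (2020); arXiv:1706.05533.

\bibitem{GT} T. Grzywny and B. Trojan, \emph{Subordinated Markov processes: sharp estimates for heat kernels and Green functions}, arXiv:2110.01201.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{La} G.~F. Lawler, \emph{Intersections of Random Walks}, Birkh\"auser, 1996.

\bibitem{MS} A. Mimica and S. \v{S}ebek, \emph{Harnack inequality for subordinate random walks}, J. Theoret. Probab. \textbf{32} (2019); arXiv:1701.07690.

\bibitem{MSC} M. Murugan and L. Saloff-Coste, \emph{Transition probability estimates for long range random walks}, New York J. Math. \textbf{21} (2015), 723--757.

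\bibitem{SSV} R.~L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\end{thebibliography}

\end{document}
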